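# Free fermions relax to the generalized Gibbs ensemble without any clustering assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every translation-invariant state of the free Fermi gas has a limit as $t\to\infty$, and that the limit of an ergodic state is quasi-free. Earlier results, beginning with Lanford–Robinson and Haag–Kadison–Kastler, assume decay of correlations in the initial state. We assume none. We obtain corresponding results for quadratic lattice Hamiltonians and classify the space-time invariant states. For nonresonant Hamiltonians on a torus of side $L$, we show that from every initial state, the space average of every local observable takes its generalized Gibbs value at most times in any window of length $\gg L$.

## 1. Introduction

A gas of free fermions is expected to forget all of its initial correlations except its conserved mode occupations. It should therefore relax to a quasi-free (Gaussian) state, the generalized Gibbs ensemble (GGE) [15]. The problem is to determine for which initial states this happens.

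**Previous results.**

- Lanford and Robinson [13] proved convergence for translation-invariant states with square integrable truncated correlation functions. Sukhov [18] and Shuhov–Suhov [16] gave further sufficient conditions.
- Haag, Kadison and Kastler [11] treated a class of factor states whose correlations decay like $(\log r)^{-1-a}$, $a>0$, at distance $r$. This is the slowest decay that I know to have been treated.
- Gluza et al. [6, 7] proved convergence with rates on lattices, assuming exponential clustering. Murthy and Srednicki [14] gave a semi-quantitative argument under algebraic clustering. Cluster decomposition is commonly regarded as the hypothesis responsible for the GGE [17].
- For arbitrary initial states on a torus, Hara and Koike proved equilibration of the particle density on time scales $\gg L$ (see the account in [3]). Benoist, Jakšić, Pillet, Szczepanek and Vogel [3] proved sharp bounds valid in every energy eigenstate. These results concern quadratic observables in the nearest-neighbour model.

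To my knowledge, convergence was open even for general translation-invariant pure states.

**What is new.** Theorems 1 and 2 remove the decay hypothesis altogether. They apply, for example, to translation-invariant ground states and equilibrium states of arbitrary interactions, including critical ones. Theorem 3 treats arbitrary initial states in finite volume and observables of every degree. We obtain no rates of convergence.

**Method.** We follow the scheme of Dudnikova, Komech, Ratanov and Suhov [5] for the classical wave equation. The dynamics is moved onto the test function. Dispersion spreads that function out, so the field becomes a sum of many small terms, to which a central limit theorem applies.

In [5] the central limit theorem comes from a mixing assumption. We show that for fermions, anticommutation supplies the required independence: far-separated odd observables are orthogonal in every state. This mechanism also underlies the evenness of invariant states [4] and the fermionic de Finetti theorem [12]. We combine it with an $L^2$ approximation in the spirit of Gordin [9].

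## 2. Results

We call a state *homogeneous* if it is translation invariant, and *ergodic* if it is extremal among homogeneous states. Convergence of states is weak\* convergence. Inner products are antilinear in the first variable.

A state is *quasi-free* if it vanishes on odd elements and, for even $m$ and all field operators $B_j$,
$$\omega(B_1\cdots B_m)=\operatorname{Pf}\,[\omega(B_iB_j)]_{i<j}.$$

We use the following standard facts, both on the lattice and in the continuum.

- A homogeneous state vanishes on odd elements. It is ergodic if and only if its GNS vector is, up to scalars, the only translation-invariant vector. Every homogeneous state is the barycentre of a unique probability measure on ergodic states [4, §4.3 and Example 5.2.21].
- For every state $\omega$ there is a unique quasi-free state $\omega^q$ with the same two-point function [1].

### The continuum gas

On the CAR algebra over $L^2(\mathbb R^d;\mathbb C^N)$, $d\ge1$, let $\tau_t(a(f))=a(e^{-it\Delta}f)$.

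**Theorem 1.** *If $\omega$ is ergodic, then $\omega\circ\tau_t$ converges as $t\to\infty$ to the gauge-invariant quasi-free state $\omega_\infty$ with*
$$\omega_\infty(a^*(f)a(g))=\omega(a^*(f)a(g)).$$
*If $\omega$ is homogeneous with ergodic decomposition $\int\psi\,d\mu(\psi)$, then $\omega\circ\tau_t\to\int\psi_\infty\,d\mu(\psi)$. In particular, the homogeneous stationary states are exactly the mixtures of homogeneous gauge-invariant quasi-free states.*

### Lattice systems

Fix an even $\nu$. Let $\mathfrak A$ be generated by self-adjoint elements $\gamma_{x,a}$, where $x\in\mathbb Z^d$ and $1\le a\le\nu$, with $\{\gamma_{x,a},\gamma_{y,b}\}=2\delta_{xy}\delta_{ab}$. Translations are denoted by $\sigma_x$.

For $f\in\ell^2(\mathbb Z^d;\mathbb C^\nu)$ put $B(f)=\sum f_a(x)\gamma_{x,a}$. Then
$$\{B(f)^*,B(g)\}=2\langle f,g\rangle,\qquad \|B(f)\|\le\sqrt2\,\|f\|,$$
and $\|B(f)\|=\|f\|$ for real $f$. Write $\hat f(k)=\sum_xe^{ik\cdot x}f(x)$, and let $dk$ be normalized measure on $\mathbb T^d$.

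The two-point function of a homogeneous state is a bounded translation-invariant form, so
$$\omega(B(f)^*B(g))=\int\langle\hat f(k),S(k)\hat g(k)\rangle\,dk,\qquad 0\le S(k)\le2. \tag{1}$$
By the Riemann–Lebesgue lemma, homogeneous quasi-free states are mixing, hence ergodic.

Let $h(k)$ be a real-analytic Hermitian $\nu\times\nu$ matrix function on $\mathbb T^d$ with $\overline{h(-k)}=-h(k)$. The Fourier multiplier $e^{ith}$ preserves real vectors and defines the dynamics
$$\tau_t(B(f))=B(e^{ith}f).$$
This includes all periodic finite-range quadratic Hamiltonians, with or without pairing terms. Let $\lambda_1(k)\le\dots\le\lambda_\nu(k)$ be the eigenvalues of $h(k)$.

- A *flat band* is a number that is an eigenvalue of $h(k)$ for every $k$.
- A pair $(p,\theta)\in\mathbb T^d\times\mathbb R$ is a *resonance* if, for some $r,s$, we have $\lambda_s(k+p)-\lambda_r(k)=\theta$ on a set of positive measure.
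- We call $h$ *nonresonant* if $(0,0)$ is its only resonance. Such an $h$ has no flat band.

**Theorem 2.** *Suppose $h$ has no flat band, and let $\omega$ be any homogeneous state.*

*(a) There is a mixture $\omega^\natural$ of quasi-free states, independent of $h$, such that $(\omega-\omega^\natural)\circ\tau_t\to0$. If $\omega$ is a factor state, one can take $\omega^\natural=\omega^q$.*

*(b) If every resonance has $\theta=0$, then $\lim_{t\to\infty}\omega\circ\tau_t$ exists.*

*(c) Let $h$ be nonresonant. If $\omega$ is ergodic, the limit is the quasi-free state with symbol*
$$S_\infty(k)=\sum_\lambda\pi_\lambda(k)S(k)\pi_\lambda(k),$$
*where the $\pi_\lambda(k)$ are the spectral projections of $h(k)$. Every homogeneous stationary state is a mixture of homogeneous stationary quasi-free states.*

### Arbitrary initial states in finite volume

On the torus $(\mathbb Z/L\mathbb Z)^d$, of volume $V=L^d$, define $\tau_t$ by restricting $h$ to momenta in $(2\pi/L)\mathbb Z^d$. For a local observable $A$ and a quadratic observable $q$, put
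$$\bar A=\frac1V\sum_x\sigma_x(A),\qquad I(q)=\lim_{T\to\infty}\frac1T\int_0^T\tau_t(\bar q)\,dt .$$
The $I(q)$ are the conserved quadratic charges.

For a product $A=\gamma_1\cdots\gamma_m$ of distinct generators, define
$$G(A)=\operatorname{Pf}\,[I(\gamma_i\gamma_j)]_{i<j}$$
if $m$ is even, and $G(A)=0$ if $m$ is odd. Extend $G$ linearly from a basis of such products. The factors in the Pfaffian may be put in any fixed order, since they commute up to $O(1/V)$. Thus $G(A)$ is a conserved operator: it is the GGE value of $A$ as a function of the charges. Write $|X|^2=X^*X$.

**Theorem 3.** *Let $h$ be nonresonant, let $A$ be local, and let $T_L/L\to\infty$. Then*
$$\lim_{L\to\infty}\ \sup_\rho\ \frac1{T_L}\int_0^{T_L}\rho\big(|\tau_t(\bar A)-G(A)|^2\big)\,dt=0,$$
*where the supremum is over all states on the torus. In particular, $\|(\bar A-G(A))\Psi\|\to0$ uniformly over all normalized energy eigenvectors $\Psi$, whatever the degeneracies.*

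## 3. A central limit theorem for all homogeneous states

Fix a homogeneous lattice state $\omega$ and work in its GNS representation, with cyclic vector $\Omega$. Let $M=\mathfrak A''$, and let $U_x=\int e^{ip\cdot x}\,d\Pi(p)$ implement the translations. For $w\in\ell^1(\mathbb Z^d)$ put
$$U(w)=\sum_xw(x)U_x=\int\hat w(p)\,d\Pi(p),\qquad\text{so that}\qquad\|U(w)\|\le\|\hat w\|_\infty. \tag{2}$$

Let $Z$ be either $\mathbb C1$ or the centre of $M$, and let $P$ be the projection onto $\overline{Z\Omega}$. It commutes with every $U_x$. Since $\omega$ is faithful on $Z$, the Radon–Nikodym theorem gives a positive unital $Z$-linear map $\mathbb E:M\to Z$ with
$$\omega(zX)=\omega(z\,\mathbb E(X))\quad(z\in Z),\qquad PXP=\mathbb E(X)P .$$
For $z\in Z$ write $\|z\|_1=\omega(|z|)$. This equals the supremum of $|\omega(z'z)|$ over the unit ball of $Z$.

**Theorem 4.** *Let $m$ be even. Let $f_1,\dots,f_m$ be real vectors depending on $t$, and put $B_j=B(f_j)$. Call the functions*
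$$w(x)=f_{i,a}(x)f_{j,b}(x+y),$$
*with $i,j,a,b,y$ fixed, the weights. Suppose that, as $t\to\infty$:*

- **(H1)** *each $\|\hat f_j\|_\infty$ stays bounded;*
- **(H2)** *each $\|f_j\|_{\ell^\infty}$ tends to $0$;*
- **(H3)** *$U(w)(1-P)\to0$ strongly for every weight $w$.*

*Then*
$$\big\|\mathbb E(B_1\cdots B_m)-\operatorname{Pf}\,[\mathbb E(B_iB_j)]_{i<j}\big\|_1\to0. \tag{3}$$
*If, moreover, $\hat w(p)$ converges for every weight and every $p$, then $\omega(B_1\cdots B_m)$ converges.*

*When $Z$ is the centre, (H3) follows from (H1) and (H2).*

The following lemma replaces the mixing assumption. Regard the GNS space as a real Hilbert space with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$, and put $\Lambda_R=[-R,R]^d\cap\mathbb Z^d$. Let $\mathcal V_R$ be the closed real span of the vectors $zW\Omega$, where $z=z^*\in Z$ and $W=W^*$ is odd, local and supported outside $\Lambda_R$.

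**Lemma 5.** $\bigcap_R\mathcal V_R=\{0\}$.

*Proof.* Let $\xi$ lie in the intersection. Approximate it by $X_1\Omega$, where $X_1$ is a finite sum of terms $zW$ as above. Choose $R$ so that $\Lambda_R$ contains the supports of these $W$. Approximate $\xi$ again by $X_2\Omega$, now using terms supported outside $\Lambda_R$.

The operators $X_1$ and $X_2$ are self-adjoint and anticommute, so $\operatorname{Re}\langle X_1\Omega,X_2\Omega\rangle=0$. Both approximations can be made arbitrarily accurate. Hence $\|\xi\|^2=0$. ∎

### Proof of Theorem 4

Replace each $f_j$ by a Fejér truncation at $\ell^2$-distance $o(1)$ from it. This preserves (H1) and (H2), and changes the weights by $o(1)$ in $\ell^1$. So we may assume that the $f_j$ have finite support. Their $\ell^2$ norms are bounded by (H1). Constants in $O(\cdot)$ below do not depend on $R$, $t$, $x$ or $z$.

**Step 1: removing distant correlations.** Let $\xi_a$ be the real-orthogonal projection of $i\gamma_{0,a}\Omega$ onto $\mathcal V_R$. The spaces $\mathcal V_R$ decrease, so Lemma 5 gives
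$$\kappa_R:=\sum_a\|\xi_a\|\longrightarrow0\qquad(R\to\infty).$$
Define linear functionals on $M$, of norm at most $2$, by
$$F_{x,a}(X)=\omega(\gamma_{x,a}X)-\tfrac i2\big(\langle U_x\xi_a,X\Omega\rangle+\langle\Omega,XU_x\xi_a\rangle\big).$$
With $u_a=\gamma_{0,a}\Omega+\frac i2\xi_a$ and $v_a=-\frac i2\xi_a$, this reads
$$F_{x,a}(X)=\langle U_xu_a,X\Omega\rangle+\langle\Omega,XU_xv_a\rangle. \tag{4}$$

Let $X=zW$ be as in the definition of $\mathcal V_R$. It is self-adjoint and anticommutes with $\gamma_{0,a}$. Therefore $\langle i\gamma_{0,a}\Omega,X\Omega\rangle=-i\,\omega(\gamma_{0,a}X)$ is real, and so equals $\operatorname{Re}\langle\xi_a,X\Omega\rangle$. This says that $F_{0,a}(X)=0$. By linearity, continuity and translation,
$$F_{x,a}(zW)=0\quad\text{for all }z\in Z\text{ and all odd }W\in\mathfrak A\text{ supported outside }x+\Lambda_R. \tag{5}$$

The total error made by this correction is
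$$\omega(B_1X)-\sum_{x,a}f_{1,a}(x)F_{x,a}(X)=\frac i2\sum_a\big(\langle U(f_{1,a})\xi_a,X\Omega\rangle+\langle\Omega,XU(f_{1,a})\xi_a\rangle\big).$$
By (2) and (H1), it follows that
$$\omega(B_1X)=\sum_{x,a}f_{1,a}(x)F_{x,a}(X)+O(\kappa_R\|X\|). \tag{6}$$
This estimate is uniform in $t$, which is why no rate for $\kappa_R$ is needed.

**Step 2: expansion near $x$.** Fix $z\in Z$ with $\|z\|\le1$. Let $W=B_2\cdots B_m$, and let $W_j$ be this product with $B_j$ omitted. For fixed $x$ put
$$b_j=B(1_{x+\Lambda_R}f_j),\qquad \delta(x)^2=\sum_j\|b_j\|^2 .$$
Then $\delta(x)=O(1)$ and $\sum_x\delta(x)^2=O(|\Lambda_R|)$.

The product $(B_2-b_2)\cdots(B_m-b_m)$ is odd and supported outside $x+\Lambda_R$. It equals
$$W-\sum_{j=2}^mB_2\cdots B_{j-1}\,b_j\,B_{j+1}\cdots B_m+O(\delta(x)^2).$$
We have $\{b_j,B_l\}=\{b_j,b_l\}=O(\delta(x)^2)$, and $m$ is even. So, up to $O(\delta(x)^2)$, the $j$th summand equals both $(-1)^jb_jW_j$ and $(-1)^jW_jb_j$. Use these two forms in the two terms of (4). Then (5) gives
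$$F_{x,a}(zW)=\sum_{j=2}^m(-1)^j\big(\langle b_jU_xu_a,zW_j\Omega\rangle+\langle\Omega,zW_jb_jU_xv_a\rangle\big)+O(\delta(x)^2).$$

Now $b_jU_x=\sum_{y\in\Lambda_R}\sum_bf_{j,b}(x+y)\,U_x\gamma_{y,b}$. With the weights $w_{jaby}(x)=f_{1,a}(x)f_{j,b}(x+y)$, set
$$\alpha_j=\sum_{a,b}\sum_{y\in\Lambda_R}U(w_{jaby})\gamma_{y,b}u_a,\qquad \beta_j=\sum_{a,b}\sum_{y\in\Lambda_R}U(w_{jaby})\gamma_{y,b}v_a .$$
Substituting in (6), we obtain
$$\omega(zB_1W)=\sum_{j=2}^m(-1)^j\big(\langle\alpha_j,zW_j\Omega\rangle+\langle\Omega,zW_j\beta_j\rangle\big)+O(\kappa_R)+O\big(|\Lambda_R|\,\|f_1\|_{\ell^\infty}\big).$$

**Step 3: Wick's recursion.** Fix $R$ and let $t\to\infty$. The last error tends to zero by (H2). By (H3), we may replace $\alpha_j,\beta_j$ by $P\alpha_j,P\beta_j$. Define
$$T_j(z')=\langle\alpha_j,z'\Omega\rangle+\langle\Omega,z'\beta_j\rangle\qquad(z'\in Z).$$
Since $PzW_jP=z\,\mathbb E(W_j)P$, we get, uniformly in $\|z\|\le1$,
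$$\omega(zB_1W)=\sum_{j=2}^m(-1)^j\,T_j\big(z\,\mathbb E(W_j)\big)+O(\kappa_R)+o(1). \tag{7}$$

The functional $T_j$ involves only $f_1$ and $f_j$. Hence (7), applied to this pair alone, gives
$$\omega(z'B_1B_j)=T_j(z')+O(\kappa_R)+o(1), \tag{8}$$
uniformly for bounded $z'\in Z$.

Insert (8) into (7) with $z'=z\,\mathbb E(W_j)$. Take the supremum over $z$, let $t\to\infty$, and then let $R\to\infty$. The result is
$$\Big\|\mathbb E(B_1\cdots B_m)-\sum_{j=2}^m(-1)^j\,\mathbb E(B_1B_j)\,\mathbb E(W_j)\Big\|_1\to0 .$$
This is the recursion for the Pfaffian, so (3) follows by induction on $m$.

**Step 4: convergence.** Suppose all $\hat w(p)$ converge. The weights are bounded in $\ell^1$. By (2) and dominated convergence, $\alpha_j$ and $\beta_j$ converge in norm for each fixed $R$.

Since $\kappa_R\to0$, (8) shows that $\mathbb E(B_1B_j)$ is Cauchy in $\|\cdot\|_1$. The same holds for every pair of indices. These elements are uniformly bounded, so their Pfaffian is also Cauchy. By (3), $\omega(B_1\cdots B_m)$ converges.

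**Step 5: (H3) for the centre.** Let $Z$ be the centre. We claim that $U_x(1-P)\to0$ weakly as $|x|\to\infty$.

If $A$ is odd, local and self-adjoint, then $U_xA\Omega$ and $U_{x'}A\Omega$ are real-orthogonal whenever $|x-x'|$ is large. Bessel's inequality gives $U_xA\Omega\to0$ weakly.

If $A$ is even and local, every weak limit point $Y$ of $U_x(A-\mathbb E(A))U_x^*$ commutes with $\mathfrak A$, so $Y\in Z$. It also satisfies $\omega(zY)=0$ for all $z\in Z$, so $Y=0$. Since $(1-P)A\Omega=(A-\mathbb E(A))\Omega$, the claim follows.

For $\zeta$ in the range of $1-P$ and any $R$,
$$\|U(w)\zeta\|^2\le\|w\|_{\ell^1}^2\sup_{x\notin\Lambda_R}|\langle\zeta,U_x\zeta\rangle|+|\Lambda_R|\,\|w\|_{\ell^\infty}\|w\|_{\ell^1}\|\zeta\|^2 .$$
Let $t\to\infty$ and then $R\to\infty$. This proves (H3). ∎

## 4. Proof of Theorem 2

Let $\mathcal O\subset\mathbb T^d$ be the set where $h(k)$ has the maximal number $n_0$ of distinct eigenvalues. Its complement is the zero set of the nonzero analytic function $\det[\operatorname{tr}h(k)^{i+j}]_{0\le i,j<n_0}$. So $\mathcal O$ is open and has full measure. On $\mathcal O$ the multiplicities are locally constant, and the eigenvalues and spectral projections are analytic.

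**Lemma 6.** *Let $f,g$ be real and finitely supported, and put*
$$w_t(x)=(e^{ith}f)_a(x)\,(e^{ith}g)_b(x+y).$$

*(i) If there is no resonance $(p,\theta)$ at $p$, then $\hat w_t(p)\to0$. If every resonance at $p$ has $\theta=0$, then $\hat w_t(p)$ converges.*

*(ii) If $h$ has no flat band, then almost every $p$ carries no resonance.*

*(iii) If almost every $p$ carries no resonance, then $\|e^{ith}f\|_{\ell^\infty}\to0$.*

*Proof.* (i) By Parseval's identity and the spectral decomposition of $h$,
$$\hat w_t(p)=\sum_{r,s}\int e^{it(\lambda_s(k+p)-\lambda_r(k))}\,\Phi_{rs}(k)\,dk,$$
where the $\Phi_{rs}$ are integrable and independent of $t$.

On each component of $\mathcal O\cap(\mathcal O-p)$, the phase is either constant or has nonzero gradient almost everywhere. In the first case its value $\theta$ gives a resonance $(p,\theta)$. In the second case it pushes Lebesgue measure forward to an absolutely continuous measure. So the components of the second kind contribute $o(1)$, by the Riemann–Lebesgue lemma.

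(ii) For each $v\in\mathbb R^d$, the set $\{k\in\mathcal O:\nabla\lambda_s(k)=v\}$ is null. Otherwise $\lambda_s(k)=v\cdot k+c$ on a ball. Then $\det(h(k)-v\cdot k-c)$ vanishes on all of $\mathbb R^d$. Since $h$ is bounded, $v=0$, and $c$ is a flat band.

By Fubini's theorem, for almost every $p$ we have $\nabla\lambda_s(k+p)\ne\nabla\lambda_r(k)$ for almost every $k$ and all $r,s$. Such a $p$ carries no resonance.

(iii) Take $g=f$, $b=a$ and $y=0$. Then
$$\sum_x|(e^{ith}f)_a(x)|^4=\int|\hat w_t(p)|^2\,dp,$$
which tends to zero by (i) and dominated convergence. ∎

To prove Theorem 2, it suffices to consider observables $B(g_1)\cdots B(g_m)$ with $m$ even and the $g_j$ real and finitely supported. Put $f_j=e^{ith}g_j$. Hypothesis (H1) holds because $|\hat f_j(k)|=|\hat g_j(k)|$. Hypothesis (H2) holds by Lemma 6.

**(a)** Let $Z$ be the centre. The restriction $\omega|_Z$ is a probability measure $\mu$ on the characters $\chi$ of $Z$. Each $\chi\circ\mathbb E$ restricts to a state on $\mathfrak A$, depending continuously on $\chi$. Put
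$$\omega^\natural=\int(\chi\circ\mathbb E)^q\,d\mu(\chi).$$
Then $\omega^\natural(B_1\cdots B_m)=\omega(\operatorname{Pf}[\mathbb E(B_iB_j)])$, and (3) proves the assertion. For a factor state, $\mathbb E=\omega(\cdot)1$, so $\omega^\natural=\omega^q$.

**(b)** Combine Lemma 6(i) with the convergence statement of Theorem 4.

**(c)** Take $Z=\mathbb C1$. Ergodicity means that $P=\Pi(\{0\})$. By nonresonance, $\hat w_t(p)\to0$ for every $p\neq0$, so (H3) follows from (2).

Theorem 4 now shows that the limit exists and is quasi-free. Its two-point function is also the limit of the time averages. The time average of $e^{-ith(k)}S(k)e^{ith(k)}$ is $S_\infty(k)$, which identifies the symbol.

Finally, a homogeneous stationary state is its own limit. Apply the ergodic case to its ergodic decomposition and use dominated convergence. ∎

The proof of (c) does not use Lemma 6(ii). It therefore works for any bounded measurable nonresonant symbol whose eigenvalues are analytic on an open set of full measure.

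## 5. Proof of Theorem 1

Let $\omega$ be ergodic. Its GNS space is separable, so the spectral measure of the $\mathbb R^d$ translations has at most countably many atoms. Choose $\delta>0$ such that no nonzero atom lies in $(2\pi/\delta)\mathbb Z^d$. This excludes only countably many $\delta$. Then the only vectors invariant under $\delta\mathbb Z^d$ are the multiples of $\Omega$.

Let $\mathfrak h_\delta$ be the space of functions with Fourier support in $[-\pi/\delta,\pi/\delta]^d$. It is invariant under the dynamics. Sampling identifies it with $\ell^2(\mathbb Z^d;\mathbb C^N)$, and identifies translations by $\delta\mathbb Z^d$ with lattice translations. The restriction of $\omega$ to $\mathrm{CAR}(\mathfrak h_\delta)$ is therefore an ergodic lattice state, with $\nu=2N$.

The symbol of the restricted dynamics has eigenvalues $\pm\delta^{-2}|k|^2$ on $(-\pi,\pi)^d$. For $p'\in\mathbb R^d$, the function $|k+p'|^2-|k|^2$ is constant on a set of positive measure only if $p'=0$. The function $|k+p'|^2+|k|^2$ never is. Hence the symbol is nonresonant. By Theorem 2(c) and the remark after its proof, the restricted state converges to a quasi-free state.

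We identify its two-point function. The form $\omega(a^*(f)a(g))$ is given by a Fourier multiplier. This multiplier commutes with $\Delta$, so the form is conserved. By homogeneity, the anomalous part has the form
$$\omega\big(\tau_t(a(f)a(g))\big)=\int e^{-2it|k|^2}\Phi(k)\,dk$$
with $\Phi$ integrable, and it tends to zero. So the limit on $\mathrm{CAR}(\mathfrak h_\delta)$ is $\omega_\infty$.

As $\delta\to0$, these subalgebras have dense union. This proves the ergodic case, and the general case follows by dominated convergence. The classification follows because a stationary state is its own limit, and every homogeneous gauge-invariant quasi-free state is stationary. ∎

## 6. Proof of Theorem 3

We use the one-block and two-block scheme of [10]. Theorem 2(c) gives the one-block estimate. The two-block estimate is a form of velocity averaging [8].

If $A$ is odd, anticommutation gives $\|\bar A\|^2\le\|\{\bar A^*,\bar A\}\|=O(1/V)$. So let $A=\gamma_1\cdots\gamma_m$ with $m$ even, and put $q_{ij}=\gamma_i\gamma_j$.

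**Step 0: a limit state.** Take any states $\rho_L$. The probability density $j(s)=(1-\cos s)/(\pi s^2)$ is bounded below on $[0,1]$, and its Fourier transform is supported in $[-1,1]$. Define
$$\varphi_L=\frac1V\sum_x\int j(s)\,\rho_L\circ\sigma_x\circ\tau_{sT_L}\,ds,\qquad \|X\|_L=\varphi_L(X^*X)^{1/2}.$$
It suffices to show that every subsequence has a further subsequence along which $\|\bar A-G(A)\|_L\to0$. We may therefore assume that $\varphi_L$ converges on local observables to a homogeneous state $\varphi$ on $\mathfrak A$.

If $\hat f$ is Riemann integrable, we interpret $B(f)$ on the torus by sampling $\hat f$ at the allowed momenta. Sampling commutes with $\sigma_x$ and $\tau_t$, and the norm of the sampled vector tends to $\|f\|$. Approximation by finitely supported vectors shows that $\varphi_L(X)\to\varphi(X)$ for every polynomial $X$ in such fields.

For fixed $t$,
$$\|\varphi_L\circ\tau_t-\varphi_L\|\le\|j(\cdot-t/T_L)-j\|_{L^1}\to0,$$
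so $\varphi$ is stationary. By Theorem 2(c), $\varphi=\int\psi\,d\mu(\psi)$, where each $\psi$ is homogeneous, stationary and quasi-free.

Write
$$X^{(n)}=n^{-d}\sum_{x\in[0,n)^d}\sigma_x(X),\qquad \mathcal N(\cdot)=\limsup_{n\to\infty}\,\limsup_{L\to\infty}\|\cdot\|_L .$$

**Step 1: one block.** Let $X$ be even. In the GNS representation of the ergodic state $\psi$, we have $X^{(n)}\to\psi(X)$ strongly. This follows from the mean ergodic theorem and the fact that $\|[X^{(n)},Y]\|\to0$ for $Y\in\mathfrak A$. Dominated convergence and Wick's rule for $\psi$ give
$$\mathcal N(X^{(n)})^2=\int|\psi(X)|^2\,d\mu(\psi),\qquad \mathcal N\big(A^{(n)}-\operatorname{Pf}[q_{ij}^{(n)}]\big)=0. \tag{9}$$

**Step 2: two blocks.** For $q=B(f)^*B(g)$ with $\hat f,\hat g$ Riemann integrable, we claim that
$$\mathcal N\big(q^{(n)}-I(q)\big)=0. \tag{10}$$

The left side is at most $4\|f\|\|g\|$ and is subadditive in each of $f$ and $g$. Cut $\mathbb T^d$ into a fine grid of half-open cubes. Discard those whose closures are not contained in $\mathcal O$; their total measure tends to zero with the mesh. On the remaining cubes, decompose $\hat f$ and $\hat g$ by the spectral projections of $h$.

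We may thus assume that $\hat f,\hat g$ are supported in grid cubes $D,D'$ and satisfy $h\hat f=\lambda\hat f$, $h\hat g=\lambda'\hat g$. Here $\lambda,\lambda'$ are eigenvalue branches, analytic near the closed cubes.

For $u\in\mathbb C^\nu$, let $c_k(u)$ be the field of the vector $x\mapsto V^{-1/2}e^{-ik\cdot x}u$. Then $q=\sum_pJ(p)$, where
$$J(p)=\frac1V\sum_kc_k(\hat f(k))^*\,c_{k+p}(\hat g(k+p)).$$
We have $\sigma_x(J(p))=e^{ip\cdot x}J(p)$, so $\bar q=J(0)$. Under $\tau_t$, the $k$th term of $J(p)$ oscillates with frequency $\lambda'(k+p)-\lambda(k)$.

Suppose that $D\ne D'$, or that $D=D'$ and $\lambda\neq\lambda'$. Then $I(q)=0$. Also $\psi(q)=0$ by (1), because the symbol of $\psi$ commutes with $h$. So (10) follows from (9).

It remains to treat $D=D'$ and $\lambda=\lambda'$, in which case $I(q)=J(0)$. Put $\chi_n(p)=n^{-d}\sum_{x\in[0,n)^d}e^{ip\cdot x}$. Translation invariance of $\varphi_L$ gives
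$$\|q^{(n)}-I(q)\|_L^2=\sum_{p\ne0}|\chi_n(p)|^2\,\|J(p)\|_L^2. \tag{11}$$
For fixed $\eta>0$, the terms with $|p|>\eta$ contribute at most $\|q\|_L^2\sup_{|p|>\eta}|\chi_n(p)|^2$. This vanishes in the iterated limit.

To treat $0<|p|\le\eta$, subdivide $D$ into cubes $Q$ of side $\eta$ and centre $k_Q$. Define $q_Q$ and $J_Q(p)$ by replacing $\hat f$ with $1_Q\hat f$. All frequencies occurring in $J_Q(p)$ equal
$$p\cdot\nabla\lambda(k_Q)+O(\eta|p|).$$

By the choice of $j$, terms whose frequencies differ by more than $1/T_L$ are orthogonal in the state $\varphi_L$. Since $|p|\ge2\pi/L$ and $T_L/L\to\infty$, we have $1/T_L\le\eta|p|$ for large $L$. Hence $J_Q(p)$ and $J_{Q'}(p)$ are orthogonal unless
$$\Big|\frac p{|p|}\cdot\big(\nabla\lambda(k_Q)-\nabla\lambda(k_{Q'})\big)\Big|\le C\eta .$$
For given $Q$, the number of such $Q'$ is at most $\eta^{-d}\Theta(\eta)$, where
$$\Theta(\eta)=\sup_{|e|=1,\ c\in\mathbb R}\operatorname{Leb}\{k\in D:|e\cdot\nabla\lambda(k)-c|\le C'\eta\}.$$

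We have $\Theta(\eta)\to0$ as $\eta\to0$. Otherwise compactness gives $e,c$ with $e\cdot\nabla\lambda=c$ on a set of positive measure, hence on all of $D$. Then $(se,sc)$ would be a resonance for every small $s$.

The orthogonality and the Cauchy–Schwarz inequality give
$$\|J(p)\|_L^2\le\eta^{-d}\Theta(\eta)\sum_Q\|J_Q(p)\|_L^2 .$$
So the terms of (11) with $0<|p|\le\eta$ contribute at most
$$\eta^{-d}\Theta(\eta)\sum_Q\|q_Q^{(n)}\|_L^2 .$$
The bound $0\le S\le2$ in (1) gives $|\psi(q_Q)|\le C\eta^d$. By (9), $\mathcal N(q_Q^{(n)})^2\le C\eta^{2d}$. There are $O(\eta^{-d})$ cubes $Q$, so
$$\mathcal N\big(q^{(n)}-I(q)\big)^2\le C\,\Theta(\eta).$$
Letting $\eta\to0$ proves (10).

**Step 3: conclusion.** The identity
$$[\gamma_{x,a}\gamma_{y,b},B(f)]=2f_b(y)\gamma_{x,a}-2f_a(x)\gamma_{y,b}$$
gives $\|[\bar q_{ij},B(f)]\|\le C\|f\|/V$ for every vector $f$ on the torus. Time averaging gives the same bound for $I(q_{ij})$. Hence each $I(q_{ij})$ commutes up to $O(1/V)$ with every $q_{i'j'}^{(n)}$ and every $I(q_{i'j'})$.

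In each term of $\operatorname{Pf}[q_{ij}^{(n)}]$, replace the factors by the corresponding $I(q_{ij})$, one at a time from the right. Commute each difference $q_{ij}^{(n)}-I(q_{ij})$ to the right end and apply (10). Together with (9), this gives
$$\mathcal N\big(A^{(n)}-G(A)\big)=0 .$$
Finally, $\bar A-G(A)$ is the average of the translates of $A^{(n)}-G(A)$. So $\|\bar A-G(A)\|_L\le\|A^{(n)}-G(A)\|_L$ for every $n$, and the left side tends to zero.

For an energy eigenvector, the integrand in Theorem 3 is constant in $t$. This gives the last assertion. ∎

## 7. Examples and the role of the hypotheses

**Hopping models.** For a nonconstant analytic dispersion relation $\varepsilon$, the eigenvalues of $h$ are $\varepsilon(k)$ and $-\varepsilon(-k)$. By analyticity, a resonance is an identity in $k$.

If $\int\varepsilon\,dk=0$, integrating that identity gives $\theta=0$. So every homogeneous state has a limit.

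The model is nonresonant if $\varepsilon$ has no nonzero period and $\varepsilon(k)+\varepsilon(p-k)$ is nonconstant for every $p$. This holds for the triangular lattice, and for $\cos k+J\cos2k$ with $J\ne0$.

Nearest-neighbour hopping on $\mathbb Z^d$ has just one further resonance, at $p=(\pi,\dots,\pi)$ and $\theta=0$. It becomes nonresonant when the unit cell is doubled in each direction. With that cell, Theorem 2(c) applies to all $(2\mathbb Z)^d$-ergodic states, and Theorem 3 applies on tori of even side.

**The transverse-field Ising chain.** The eigenvalues are $\pm\lambda$, where $\lambda^2=1+g^2-2g\cos k$ and $g\ne0$. Squaring a resonance identity with $\theta\neq0$ shows that $\lambda$ agrees with a real trigonometric polynomial on a set of positive measure. This is impossible because $\lambda^2$ has degree one. A resonance with $\theta=0$ forces $p=0$.

So the model is nonresonant, including at the critical point. By the Jordan–Wigner isomorphism [2], all spin-flip-even observables converge to their GGE values from every ergodic state of the spin chain.

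**Flat bands.** The hypothesis of Theorem 2 cannot be dropped, as $h=0$ shows.

**Resonances.** In the nearest-neighbour chain, the charge $\mathcal Q=\sum_x(-1)^x(a_xa_{x+1}+\text{h.c.})$ is conserved (see [14]). The quasi-free thermal states of $\mathcal Q$ and $-\mathcal Q$ are distinct, stationary and $2\mathbb Z$-ergodic, and the unit shift exchanges them. Their average is ergodic and stationary. It is not mixing, so it is not quasi-free. Thus Theorem 2(c) can fail in the presence of a resonance.

**Homogeneity.** It cannot be dropped from Theorem 2(a). Let $\psi$ be any even state on a finite set $\Lambda$. By Lemma 6, $e^{ith}\to0$ weakly. So there are times $t_n\to\infty$ such that $e^{it_nh}\ell^2(\Lambda;\mathbb C^\nu)$ is asymptotically orthogonal to the span of the earlier such spaces. Orthogonalize these spaces and take a product state $\omega$ with a copy of $\psi$ on each. Then $\omega\circ\tau_{t_n}\to\psi$ on $\Lambda$.

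**Rates.** No rate in Theorems 1 and 2 can be uniform in $\omega$, because $\omega\circ\tau_{-T}$ is an admissible initial state for every $T$.
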